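# Model independence of $(\infty,n)$-categorical nerves and the embedding of strict 3-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known nerves of 2-categories in models of $(\infty,2)$-categories are equivalent to each other, and identify 2-categories with a class of local objects. We determine what happens in every finite dimension. For all $n$ there is an essentially unique functor from the $\infty$-category of strict $n$-categories to that of $(\infty,n)$-categories that preserves spaces of cells. For $n=3$ this nerve is still fully faithful, and its image consists of the weak 3-categories with trivial Eckmann–Hilton braidings. For $n\le3$ it is the only left exact embedding up to duality, and for $n\ge4$ no such embedding exists.

**Contents**

- Introduction
- 1\. Organization of the paper
- 2\. Nerves in $\Theta_n$-models
- 3\. Nerves of 3-categories as local $(\infty,3)$-categories
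- 4\. Nerves as embeddings
- Appendix A. The coherence theorem for interchangers
- References

## Introduction

Strict $n$-categories supply the shapes with which one works inside an $(\infty,n)$-category, such as cells and pasting schemes. They also have a homotopy theory of their own, whose weak equivalences generalize equivalences of categories [LMW]. One would like to know whether there is a preferred comparison between the strict and weak theories, and how much information it loses.

For $n=2$ the answer is known. Homotopically fully faithful nerves were obtained by Campbell [Cam], Ozornova–Rovelli [OR], Gagna–Harpaz–Lanari [GHL] and Moser [Mos]. Moser–Ozornova–Rovelli [MOR] compared these constructions one at a time and proved that they agree. They also identified them with the inclusion of local objects described by Gepner–Haugseng [GH].

Less is known in higher dimensions. Henry–Loubaton [HL] made the Street nerve of marked strict $\omega$-categories into a right Quillen functor. Chanavat [Cha] obtained a right Quillen diagrammatic nerve for the related *stricter* $n$-categories, and left its homotopical full faithfulness open. Our first result, proven as Theorem 1.2, is a comparison that holds in every dimension and does not depend on a list of constructions.

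**Theorem A.** *For every $n\ge0$, the functors from the $\infty$-category of strict $n$-categories to that of $(\infty,n)$-categories that preserve the spaces of cells form a contractible space.*

We call this functor the nerve. In dimension 3 a new phenomenon appears. The endomorphisms of an identity 1-cell in a weak 3-category form a braided monoidal category, and Gordon–Power–Street [GPS] observed that its braiding obstructs strictification. Our main result, proven as Theorem 1.4, says that there is no other obstruction, and that a strictification is essentially unique when it exists.

**Theorem B.** *The nerve of strict 3-categories is fully faithful. Its image consists of the weak 3-categories in which all these braided categories are symmetric and have identity self-braidings. These are the $(\infty,3)$-categories local with respect to the maps that define weak 3-categories and one further map.*

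Finally, Theorem 1.5 classifies the embeddings and shows that the dimension in Theorem B is optimal.

**Theorem C.** *For $n\le3$, the only left exact fully faithful functors from the $\infty$-category of strict $n$-categories to that of $(\infty,n)$-categories are the nerve and its composites with dualities. For $n\ge4$ there are none.*

The core of Theorem B is a coherence theorem for the interchangers of a Gray-category. Such theorems for restricted classes of diagrams are due to Gurski [Gur], Houston [Hou], Forest–Mimram [FM] and Di Vittorio [DiV]. The closest work is that of Delpeuch–Vicary [DV], who normalize connected string diagrams and decide when two arbitrary diagrams are related by interchanges. We borrow from them the reduction to trees and the decomposition into nested faces and components. What we need in addition is control over all *loops* of interchanges of a disconnected diagram.

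The arguments with gaunt $n$-categories in Sections 2 and 4 adapt those of Barwick–Schommer-Pries [BSP] for autoequivalences. The obstruction for $n\ge4$ builds on an observation of Ara and Maltsiniotis about the homology of $B^2\mathbb N$; see [Gue].

## 1. Organization of the paper

### 1.1. Model categorical framework

We write $[\mathcal M]_\infty$ for the $\infty$-category underlying a model category $\mathcal M$, and $\operatorname{Map}$ for its mapping spaces. A *right Quillen embedding* is a right Quillen functor whose derived counit is a weak equivalence. Equivalently, the induced right adjoint of $\infty$-categories is fully faithful. A functor is *left exact* if it preserves finite limits. Throughout, $n$ is finite.

### 1.2. Models of strict and weak $n$-categories

We use three kinds of models.

**(a) Strict models.** The categories $n\mathcal Cat$ and $\omega\mathcal Cat$ carry the canonical model structures of [LMW], and the inclusion $n\mathcal Cat\to\omega\mathcal Cat$ is right Quillen. Every object is fibrant, and objects freely generated by a polygraph are cofibrant.

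The suspension $\Sigma\mathcal D$ has two objects and one nontrivial hom $\mathcal D$. It preserves cofibrations and weak equivalences, and is left Quillen as a functor to bipointed objects. We put $C_k=\Sigma^k[0]$ and $\partial C_k=\Sigma^k\varnothing$, and write $C_\bullet$ for the diagram $C_0\rightrightarrows\dots\rightrightarrows C_n$ of source and target inclusions. For a commutative monoid $M$, we denote its $k$-fold delooping by $B^kM$.

**(b) Weak models.** We take $\mathscr Cat_{(\infty,n)}$ to be the $\infty$-category of complete Segal $\Theta_n$-spaces [Rez]. It is equivalent, compatibly with $C_\bullet$, to the $\infty$-category obtained from spaces by iterated enrichment [BSP, Hau]. The group $(\mathbb Z/2)^n$ acts on it by *dualities*, which reverse the cells of chosen dimensions.

A strict $n$-category is *gaunt* if all its invertible cells are identities. The ordinary category $\mathcal Gaunt_n$ is the full subcategory of $\mathscr Cat_{(\infty,n)}$ on those $X$ for which all spaces $\operatorname{Map}(C_k,X)$ are discrete [BSP].

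Iterated enrichment starting from sets gives the full subcategory $\mathscr Cat_n\subseteq\mathscr Cat_{(\infty,n)}$ of weak $n$-categories. By [GH, §6.1], it consists of the objects local with respect to
$$\Sigma^n\Lambda=\{\Sigma^n{*}\to\Sigma^nS^k\mid k>0\}.$$

**(c) Semistrict models.** A *Gray-category* is a category enriched in $2\mathcal Cat$ with the pseudo Gray tensor product. We write composites in diagrammatic order, using juxtaposition for whiskering and a semicolon for vertical composition of 2-cells. Horizontally composable 2-cells $\alpha\colon u\Rightarrow u'$ and $\beta\colon v\Rightarrow v'$ have an invertible *interchanger*
$$\chi_{\alpha,\beta}\colon(\alpha v);(u'\beta)\Rrightarrow(u\beta);(\alpha v').$$
It is natural in 3-cells, and compatible with whiskering, identities and vertical composition.

Strict 3-categories are the Gray-categories with identity interchangers, and we have a reflection
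$$\operatorname{st}\colon\mathcal Gray\mathcal Cat\rightleftarrows3\mathcal Cat:\iota.$$
We recall in Section 3.1 that Gray-categories present $\mathscr Cat_3$.

### 1.3. Equivalences of nerves

**Definition 1.1.** A functor $F\colon[n\mathcal Cat]_\infty\to\mathscr Cat_{(\infty,n)}$ is a *nerve* if there exists an equivalence of globular spaces
$$\operatorname{Map}(C_\bullet,\mathcal D)\simeq\operatorname{Map}(C_\bullet,F\mathcal D)$$
natural in $\mathcal D$.

This holds if $F$ has a left adjoint that preserves $C_\bullet$. It also holds if $F$ is fully faithful and preserves $C_\bullet$.

**Theorem 1.2.** *For every $n$, the space of nerves is contractible. It contains the right adjoint functor $\mathbf N_n$ given by $(\mathbf N_n\mathcal D)(\theta)=\operatorname{Map}(\theta,\mathcal D)$ for $\theta\in\Theta_n$.*

*Outline of the proof.*

- The functor $\mathbf N_n$ is a nerve and a right adjoint by Proposition 2.2.
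- Every nerve is equivalent to it by Proposition 2.5.
- Its space of endomorphisms is contractible by Proposition 2.6. ∎

### 1.4. Universal property of the 3-dimensional nerve

For an object $x$ of a Gray-category $\mathcal A$, the category $\Omega^2_x\mathcal A=\mathcal A(x,x)(\mathrm{id}_x,\mathrm{id}_x)$ is monoidal under vertical composition. The interchangers $\chi_{a,b}\colon a;b\Rrightarrow b;a$ form a braiding on it.

**Definition 1.3.** A Gray-category $\mathcal A$ has *trivial braidings* if for every object $x$ and all $a,b\in\Omega^2_x\mathcal A$ we have
$$\chi_{b,a}\circ\chi_{a,b}=\mathrm{id}\qquad\text{and}\qquad\chi_{a,a}=\mathrm{id}.$$

Let $\mathcal P$ be the Gray-category freely generated by an object and two endomorphisms of its identity 1-cell. By the Eckmann–Hilton argument, $\operatorname{st}\mathcal P=B^2\mathbb N^2$. We denote the unit by
$$\kappa\colon\mathcal P\to B^2\mathbb N^2.$$

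**Theorem 1.4.** *The functor $\mathbf N_3\colon[3\mathcal Cat]_\infty\to\mathscr Cat_{(\infty,3)}$ is fully faithful. For an $(\infty,3)$-category $X$, the following are equivalent.*

1. *$X$ lies in the essential image of $\mathbf N_3$.*
2. *$X$ is presented by a Gray-category with trivial braidings.*
3. *$X$ is local with respect to $\Sigma^3\Lambda\cup\{\kappa\}$.*

*Outline of the proof.*

- When the braidings are trivial, all formal diagrams of interchangers commute. This is Theorem 3.3.
- Consequently, in a cofibrant Gray-category with trivial braidings the interchangers can be collapsed without changing the weak equivalence type. This is Proposition 3.4.
- Full faithfulness is deduced in Corollary 3.6, and the image is identified in Section 3.4. ∎

### 1.5. Classification of nerve embeddings

**Theorem 1.5.** *Consider the space of left exact fully faithful functors $[n\mathcal Cat]_\infty\to\mathscr Cat_{(\infty,n)}$.*

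1. *For $n\le3$ it is discrete, with the $2^n$ points $\delta\mathbf N_n$ for $\delta\in(\mathbb Z/2)^n$.*
2. *For $n\ge4$ it is empty.*

*Outline of the proof.* Part (1) is Proposition 4.2, and part (2) follows from Proposition 4.4. ∎

**Remark 1.6.** Let $\mathcal M$ be any model category with an equivalence $[\mathcal M]_\infty\simeq\mathscr Cat_{(\infty,n)}$, and let $n\le3$. Every right Quillen embedding $n\mathcal Cat\to\mathcal M$ induces $\mathbf N_n$ up to a duality, which can be read off from the image of $C_\bullet$. Conversely, every right Quillen functor $n\mathcal Cat\to\mathcal M$ whose derived left adjoint preserves $C_\bullet$ is an embedding.

For $n=2$, this reduces the comparison of [MOR] to checking the orientations of the 1-cell and the 2-cell. It also shows that the equivalences found there are essentially unique.

## 2. Nerves in $\Theta_n$-models

In this section we construct the nerve and prove that it is unique.

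### 2.1. The nerve

**Lemma 2.1.**

1. *If $\mathcal X$ is a cofibrant $n$-category and $\mathcal G$ is gaunt, then $\operatorname{Map}(\mathcal X,\mathcal G)$ is equivalent to the set $n\mathcal Cat(\mathcal X,\mathcal G)$.*
2. *The decomposition of any $\theta\in\Theta_n$ as a globular sum of cells is a colimit in $[n\mathcal Cat]_\infty$.*

*Proof.* For (1), descending induction on dimension shows that the weakly invertible cells of $\mathcal G$ are identities. We claim that two maps $f,g\colon\mathcal B\to\mathcal G$ are equal if they agree after precomposition with a weak equivalence $j\colon\mathcal A\to\mathcal B$.

They agree on objects, since every object is equivalent to one in the image of $j$. Given objects $b,b'$, choose weakly invertible 1-cells $ja\to b$ and $b'\to ja'$. Whiskering with these does not change the image of a cell under $f$ or $g$. So it suffices to compare $f$ and $g$ on $\mathcal B(ja,ja')$, where they agree by induction on $n$.

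The claim implies that the diagonal $\mathcal G\to\mathcal G\times\mathcal G$ is a fibration. The constant simplicial object at $\mathcal G$ is therefore Reedy fibrant, and it computes the mapping space.

For (2), a globular sum is an iterated pushout along cofibrations between cofibrant objects. ∎

We will use the main theorem of Hadzihasanovic–Loubaton–Ozornova–Rovelli [HLOR]. Let $\mathcal Q$ be the free category on arrows $f\colon p\to q$ and $g,g'\colon q\to p$. They consider a polygraph $\mathcal E$ with objects $p,q$, whose defining pushouts paste to an isomorphism
$$\mathcal E\cong\mathcal Q\amalg_{\partial C_2\amalg\partial C_2}(\Sigma\mathcal E\amalg\Sigma\mathcal E).\tag{$*$}$$
Here the two copies of $\partial C_2=\Sigma\{p,q\}$ select $(fg,\mathrm{id}_p)$ and $(g'f,\mathrm{id}_q)$. They prove that $\mathcal E\to[0]$ is a weak equivalence in $\omega\mathcal Cat$.

**Proposition 2.2.** *The $\Theta_n$-space $\mathbf N_n\mathcal D$ is a complete Segal $\Theta_n$-space. The functor $\mathbf N_n$ is a nerve and has a left adjoint.*

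*Proof.* The Segal conditions follow from Lemma 2.1(2). The completeness conditions ask that, for every $k<n$ and every map $\partial C_k\to\mathcal D$, the Segal space
$$[j]\longmapsto\operatorname{Map}_{\partial C_k/}(\Sigma^k[j],\mathcal D)$$
be complete. By the suspension adjunction this is $[j]\mapsto\operatorname{Map}([j],\mathcal H)$, where $\mathcal H$ is an iterated hom of $\mathcal D$. These mapping spaces can be computed in $\omega\mathcal Cat$. By the completeness criterion of [Rez, §10], it suffices to show that the homotopy colimit in $\omega\mathcal Cat$ of
$$[0]\longleftarrow[1]\xrightarrow{\langle0,2\rangle}[3]\xleftarrow{\langle1,3\rangle}[1]\longrightarrow[0]$$
is weakly equivalent to $[0]$.

Collapsing an arrow amounts to identifying its endpoints, and then identifying the resulting loop with the identity. The first operation turns $[3]$ into $\mathcal Q$. The second is a homotopy pushout along two copies of $\partial C_2\to C_1$. We may replace this map by the cofibration $\partial C_2\to\Sigma\mathcal E$. By $(*)$ the homotopy colimit is then $\mathcal E$, which is weakly equivalent to $[0]$.

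The functor $\mathbf N_n$ is a nerve by the Yoneda lemma. Its left adjoint is the restriction of the colimit-preserving functor $L$ on $\Theta_n$-spaces that extends $\Theta_n\to[n\mathcal Cat]_\infty$. ∎

**Remark 2.3.** By [Dug], the adjunction $L\dashv\mathbf N_n$ is presented by a Quillen pair on projective $\Theta_n$-spaces. Proposition 2.2 says that this pair descends to the localization for complete Segal $\Theta_n$-spaces. So $\mathbf N_n$ is induced by a right Quillen functor.

### 2.2. Nerve comparison

**Lemma 2.4.** *Let $F$ be an endofunctor of $\mathcal Gaunt_n$. Every natural isomorphism between the underlying globular sets of $\mathcal G$ and $F\mathcal G$ is an isomorphism of $n$-categories.*

*Proof.* By transport we get a second $n$-category structure on each $\mathcal G$, preserved by all $n$-functors. It suffices to compare the two structures in the universal cases.

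For $k<n$, the top cell of $C_k$ has only one endomorphism. So the identities agree.

For $j<k$, let $a,b$ be the generators of $\theta=C_k\amalg_{C_j}C_k$. The cells from the $j$-source of $a$ to the $j$-target of $b$ form $C_{k-j-1}\times C_{k-j-1}$. They are therefore distinguished by the two maps $\theta\to C_k$ that collapse $a$ or $b$. By the unit laws, both maps send either composite of $a$ and $b$ to the top cell. So the compositions agree. ∎

**Proposition 2.5.** *Every nerve $F$ restricts to the standard inclusion on $\mathcal Gaunt_n$ and is equivalent to $\mathbf N_n$.*

*Proof.* Let $e$ be an equivalence as in Definition 1.1. If $\mathcal G$ is gaunt, Lemma 2.1(1) shows that $F\mathcal G$ is gaunt, and that $e$ identifies the underlying globular sets of $\mathcal G$ and $F\mathcal G$. By Lemma 2.4, this gives a natural isomorphism $\eta\colon\mathcal G\cong F\mathcal G$.

Consider the map
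$$\operatorname{Map}(\theta,\mathcal D)\xrightarrow{F}\operatorname{Map}(F\theta,F\mathcal D)\xrightarrow{\eta^*}\operatorname{Map}(\theta,F\mathcal D),$$
which is natural in $\theta\in\Theta_n$ and in $\mathcal D$. For $\theta=C_k$ it agrees with $e$ by the Yoneda lemma, since both send $\mathrm{id}_{C_k}$ to $\eta_{C_k}$. By the Segal conditions it is an equivalence for all $\theta$. ∎

**Proposition 2.6.** *The space of endomorphisms of $\mathbf N_n$ is contractible.*

*Proof.* By adjunction, this is the space of endomorphisms of $L$, hence of its restriction to $\Theta_n$. By Lemma 2.1(1), it is the set of natural endomorphisms of $\mathrm{id}_{\Theta_n}$.

An endomorphism of $C_k$ that fixes its boundary is the identity. By induction, a natural endomorphism of $\mathrm{id}_{\Theta_n}$ is the identity on every $C_k$, and hence on every $\theta$. ∎

## 3. Nerves of 3-categories as local $(\infty,3)$-categories

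This section proves Theorem 1.4. The combinatorial input is Theorem 3.3, whose proof occupies Appendix A.

### 3.1. The model

For a Gray-category $\mathcal A$, let $\pi_*\mathcal A$ be the category of objects and equivalence classes of 1-cells. Lack [Lac3] constructed a combinatorial model structure on $\mathcal Gray\mathcal Cat$ in which:

- the weak equivalences are the local biequivalences that are essentially surjective on $\pi_*$;
- the fibrations are the local fibrations that induce an isofibration on $\pi_*$;
- the trivial fibrations are the local trivial fibrations that are surjective on objects.

Every object is fibrant. The functor $\iota$ preserves and reflects weak equivalences and trivial fibrations.

**Proposition 3.1.** *There are equivalences $[n\mathcal Cat]_\infty\simeq\mathscr Cat_n$ for $n\le2$, and an equivalence $[\mathcal Gray\mathcal Cat]_\infty\simeq\mathscr Cat_3$. All of them preserve $C_\bullet$.*

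*Proof.* We use Haugseng's rectification theorem [Hau, Thm 1.1 and §5]. Let $\mathcal V$ be a left proper, tractable, biclosed monoidal model category with cofibrant unit that satisfies the monoid axiom. The theorem says that $\mathcal V$-categories, localized at the Dwyer–Kan equivalences, form the $\infty$-category of $[\mathcal V]_\infty$-enriched $\infty$-categories. Taking $\mathcal V=\mathcal Set$ and $\mathcal V=\mathcal Cat$ gives the cases $n\le2$; see also [MOR].

Now let $\mathcal V$ be $2\mathcal Cat$ with the Gray tensor product. It is proper, combinatorial and monoidal by [Lac1, Lac2]. Its unit and the domains of its generating cofibrations are cofibrant.

Since all objects are fibrant, every trivial cofibration is the inclusion of a strong deformation retract, with a pseudonatural adjoint equivalence as homotopy. Such inclusions are biequivalences, and are stable under tensoring and pushout. Biequivalences are closed under transfinite composition, so the monoid axiom holds.

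The unit is terminal and the comparison $\mathcal A\otimes\mathcal B\to\mathcal A\times\mathcal B$ is a biequivalence. Hence $[\mathcal V]_\infty$ is $\mathscr Cat_2$ with its cartesian structure, and rectification gives the last equivalence.

Each equivalence applies the previous one to hom-objects. They therefore commute with suspension and preserve $C_\bullet$. ∎

**Lemma 3.2.** *Having trivial braidings is invariant under weak equivalence.*

*Proof.* All objects are fibrant, so by Brown's factorization it suffices to consider trivial fibrations. A trivial fibration is surjective on objects. On each $\Omega_x^2$ it induces a strict braided functor that is fully faithful and surjective on objects. It therefore preserves and reflects the condition of Definition 1.3. ∎

### 3.2. The strictification

A *computad* $G$ consists of a directed graph together with *generators* $\alpha\colon s\alpha\Rightarrow t\alpha$ between parallel words. Here a *word* is a possibly empty composable sequence of edges, which we call *letters*.

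A *layer* is a formal expression
$$a\alpha b\colon a(s\alpha)b\Rightarrow a(t\alpha)b$$
with $a$ and $b$ words. A *diagram* consists of words $u_0,\dots,u_r$ and layers $\ell_i\colon u_{i-1}\Rightarrow u_i$. Diagrams can be whiskered and composed vertically. No interchange law is imposed.

The *move* $\sigma_i$ replaces a pair of layers $(\ell_i,\ell_{i+1})$ according to the rule
$$\bigl(a\,\alpha\,b\,(s\beta)\,c,\ \ a\,(t\alpha)\,b\,\beta\,c\bigr)\ \longmapsto\ \bigl(a\,(s\alpha)\,b\,\beta\,c,\ \ a\,\alpha\,b\,(t\beta)\,c\bigr).\tag{M}$$
The move $\sigma_i^{-1}$ is the reverse replacement. A *path* is a sequence of moves, and a *loop* is a path that returns to its initial diagram.

An *interpretation* of $G$ in a Gray-category assigns to the objects, letters and generators of $G$ cells with matching boundaries. The *value* of a diagram is then a 2-cell. The value of a path is an invertible 3-cell, composed of whiskered interchangers and their inverses.

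**Theorem 3.3.** *Under any interpretation of any computad in a Gray-category with trivial braidings, every loop has an identity as its value.*

**Proposition 3.4.** *If $\mathcal A$ is cofibrant and has trivial braidings, then the unit $\mathcal A\to\iota\operatorname{st}\mathcal A$ is a trivial fibration.*

*Proof.* Let $G$ be the computad whose objects and letters are the objects and 1-cells of $\mathcal A$, and whose generators $u\Rightarrow v$ are all 2-cells between the composites of $u$ and $v$.

Define a Gray-category $\mathcal A'$ with words as 1-cells and diagrams as 2-cells. The 3-cells between parallel diagrams are those between their values, and the interchangers come from $\mathcal A$. Evaluation $\mathcal A'\to\mathcal A$ is a trivial fibration. So $\mathcal A'$ has trivial braidings and $\mathcal A$ is a retract of it. It thus suffices to treat $\mathcal A'$.

Call a 3-cell of $\mathcal A'$ *canonical* if it is the value of a path. Canonical cells are closed under inverses, whiskering, and both compositions in the hom 2-categories. Every interchanger is canonical, because interchangers of composites are composites of interchangers. By Theorem 3.3 there is at most one canonical cell between any two diagrams.

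Form a quotient $\mathcal D$ of $\mathcal A'$ as follows. Identify two diagrams if they are joined by a canonical cell, and identify a 3-cell $\Gamma$ with $c'\circ\Gamma\circ c$ for all canonical $c,c'$. Two classes of 3-cells are composed along a 2-cell by inserting the unique canonical cell between representatives. The closure properties above show that all the other operations descend.

The interchangers of $\mathcal D$ are identities, so $\mathcal D$ is a strict 3-category. Every Gray-functor from $\mathcal A'$ to a strict 3-category sends canonical cells to identities. Hence $\mathcal D=\operatorname{st}\mathcal A'$.

The quotient map is bijective on objects and 1-cells, and surjective on 2-cells. By uniqueness of canonical cells, it is bijective on 3-cells with prescribed source and target. So it is a trivial fibration. ∎

### 3.3. The nerve

**Theorem 3.5.** *The inclusion $\iota\colon3\mathcal Cat\to\mathcal Gray\mathcal Cat$ is a right Quillen embedding. A Gray-category is weakly equivalent to a strict 3-category if and only if it has trivial braidings.*

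*Proof.* Since $\iota$ preserves trivial fibrations, $\operatorname{st}$ preserves cofibrations. Let $p\colon\mathcal D\to\mathcal D'$ be a fibration in $3\mathcal Cat$. It is locally a fibration, because suspension preserves trivial cofibrations.

Let $x$ be an object of $\mathcal D$, and let $f$ be an isomorphism of $\pi_*\mathcal D'$ with target $px$. Factor the map selecting $px$ as a trivial cofibration followed by a fibration of Gray-categories,
$$[0]\to\mathcal J\to\iota\mathcal D'.$$
Then $f$ lifts to an isomorphism of $\pi_*\mathcal J$ with target the base point. By Lemma 3.2 and Proposition 3.4, the cofibration $[0]\to\operatorname{st}\mathcal J$ is a weak equivalence. So $\operatorname{st}\mathcal J\to\mathcal D'$ lifts to $\mathcal D$, sending the base point to $x$. This produces a lift of $f$, and proves that $\iota$ is right Quillen.

Let $\mathcal A\to\iota\mathcal D$ be a cofibrant replacement. It factors as
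$$\mathcal A\to\iota\operatorname{st}\mathcal A\to\iota\mathcal D.$$
The first map is a weak equivalence by Lemma 3.2 and Proposition 3.4. Hence so is the second, which is the derived counit.

In the last assertion, necessity follows from Lemma 3.2. Sufficiency follows by applying Proposition 3.4 to a cofibrant replacement. ∎

**Corollary 3.6.** *For $n\le3$, the functor $\mathbf N_n$ is fully faithful. For $n=3$ it is the composite*
$$[3\mathcal Cat]_\infty\xrightarrow{[\iota]_\infty}[\mathcal Gray\mathcal Cat]_\infty\simeq\mathscr Cat_3\subseteq\mathscr Cat_{(\infty,3)}.$$

*Proof.* This composite is fully faithful and preserves $C_\bullet$, by Theorem 3.5 and Proposition 3.1. So do the functors $[n\mathcal Cat]_\infty\simeq\mathscr Cat_n\subseteq\mathscr Cat_{(\infty,n)}$ for $n\le2$. They are all nerves, and Proposition 2.5 applies. ∎

### 3.4. The local objects

We can now finish the proof of the main theorem.

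*Proof of Theorem 1.4.* Full faithfulness and the equivalence of (1) and (2) follow from Theorem 3.5 and Corollary 3.6.

Since $\mathcal P$ is cofibrant, $\kappa$ is a component of the unit of the reflection of $\mathscr Cat_3$ onto $[3\mathcal Cat]_\infty$. So (1) implies (3).

Assume (3). Then $X$ lies in $\mathscr Cat_3$ and is presented by a Gray-category $\mathcal A$. Factor $\kappa$ as a cofibration $\mathcal P\to\mathcal P'$ followed by a trivial fibration. By Lemma 3.2, $\mathcal P'$ has trivial braidings.

Any $a,b\in\Omega^2_x\mathcal A$ determine a Gray-functor $\mathcal P\to\mathcal A$. By locality it extends to $\mathcal P'$ up to homotopy, and by the homotopy extension property it extends strictly. The equations of Definition 1.3 hold for the two generators in $\mathcal P'$, so they hold for $a$ and $b$. This proves (2). ∎

## 4. Nerves as embeddings

In this section we prove Theorem 1.5.

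### 4.1. The case of dimension at most 3

**Lemma 4.1.** *For every left exact fully faithful endofunctor $F$ of $\mathcal Gaunt_n$, there is a duality $\delta$ with $\delta F(C_\bullet)\cong C_\bullet$.*

*Proof.* We have $F[0]\cong[0]$, so $\mathcal G$ and $F\mathcal G$ have naturally the same objects. This settles the case $n=0$, and we proceed by induction.

Put $\mathcal I=F[1]$, with objects $0$ and $1$. Suppose that it has 1-cells $f\colon0\to1$ and $g\colon1\to0$. Apply $F(\min)\colon\mathcal I\times\mathcal I\to\mathcal I$ to the two factorizations of $(f,g)\colon(0,1)\to(1,0)$, through $(1,1)$ and through $(0,0)$. This gives $fg=\mathrm{id}_0$. Using $\max$ instead gives $gf=\mathrm{id}_1$, which contradicts gauntness.

So one of $\mathcal I(0,1)$ and $\mathcal I(1,0)$ is empty. If both were empty, $\mathcal I$ would have an endomorphism exchanging its objects, whereas $[1]$ has none. After a duality we may therefore assume that only $\mathcal I(1,0)$ is empty.

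There are then maps $\mathcal I\to[1]\to\mathcal I$ that fix the objects. Their composite comes from an endomorphism of $[1]$ that fixes the objects, so it is the identity. Hence $F[1]\cong[1]$.

Suspension identifies $\mathcal Gaunt_{n-1}$, compatibly with limits, with the category of gaunt $n$-categories over $[1]$ whose two fibers are terminal. Since $F$ preserves fibers, we get $F\Sigma\cong\Sigma F'$ over $[1]$, for a left exact fully faithful endofunctor $F'$ of $\mathcal Gaunt_{n-1}$. The induction hypothesis for $F'$ concludes the proof. ∎

**Proposition 4.2.** *For $n\le3$, the space of left exact fully faithful functors $[n\mathcal Cat]_\infty\to\mathscr Cat_{(\infty,n)}$ is equivalent to the set $(\mathbb Z/2)^n$, via $\delta\mapsto\delta\mathbf N_n$.*

*Proof.* Each $\delta\mathbf N_n$ is a fully faithful right adjoint. Together with Proposition 2.5, this shows that $\mathcal Gaunt_n\to[n\mathcal Cat]_\infty$ is left exact and fully faithful.

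Let $F$ be left exact and fully faithful. It preserves 0-truncated objects, so it restricts to an endofunctor of $\mathcal Gaunt_n$ as in Lemma 4.1. Thus some $\delta F$ is a nerve, and $F\simeq\delta\mathbf N_n$ by Proposition 2.5.

The unique isomorphisms $\delta C_k\cong C_k$ exchange the two maps $C_{k-1}\rightrightarrows C_k$ exactly when $\delta$ reverses $k$-cells. So different dualities give inequivalent functors. Each component is contractible by Proposition 2.6. ∎

### 4.2. The case of dimension at least 4

**Lemma 4.3.** *Every group object $X$ of $\mathscr Cat_{(\infty,m)}$ is an $\infty$-groupoid.*

*Proof.* We use induction on $m$, the case $m=0$ being clear. Write $i$ for inversion and $e$ for the unit. For a 1-cell $f\colon x\to y$, the 1-cell $f\cdot i(f)$ is invertible. Its two factorizations show that $f\cdot i(x)$ is split monic and $f\cdot i(y)$ is split epic in the homotopy category. Translations are equivalences, so $f$ is invertible.

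Every nonempty hom of $X$ is now equivalent to $X(e,e)$, which is a group object of $\mathscr Cat_{(\infty,m-1)}$. ∎

**Proposition 4.4.** *Let $n\ge4$ and $m\ge0$. No fully faithful functor $[n\mathcal Cat]_\infty\to\mathscr Cat_{(\infty,m)}$ preserves finite products.*

*Proof.* Abelianization $\lambda\colon\omega\mathcal Cat\to\mathrm{Ch}_{\ge0}(\mathbb Z)$ is left Quillen for the projective model structure [Poly]. Its right adjoint sends $\mathbb Q[k]$ to $B^k\mathbb Q$. The $\omega$-category $B^2\mathbb N^r$ is free on one object and $r$ two-cells. So for $2\le k\le n$ we have
$$\operatorname{Map}(B^2\mathbb N^r,B^k\mathbb Q)\simeq\operatorname{Map}(\mathbb Z\oplus\mathbb Z^r[2],\mathbb Q[k]).$$

Suppose that $F$ is fully faithful and preserves finite products. By Lemma 4.3, $F(B^k\mathbb Q)$ is an $\infty$-groupoid. The case $r=0$ identifies it with $K(\mathbb Q,k)$.

The left adjoint $|-|$ to the inclusion of $\infty$-groupoids is the colimit over $\Theta_m^{\mathrm{op}}$. It preserves finite products, since $\Theta_m$ is totally aspherical [CM]. Put $Y=|F(B^2\mathbb N)|$. Full faithfulness gives bijections
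$$H^2(Y;\mathbb Q)\cong\pi_0\operatorname{Map}(B^2\mathbb N,B^2\mathbb Q)\cong\mathbb Q,$$
$$H^4(Y\times Y;\mathbb Q)\cong\pi_0\operatorname{Map}(B^2\mathbb N^2,B^4\mathbb Q)=0.$$
But the cross product of a nonzero rational cohomology class with itself is nonzero. This is a contradiction. ∎

## Appendix A. The coherence theorem for interchangers

We prove Theorem 3.3. We first show that the value of a path depends only on an associated braid. We then shrink the components of a diagram that are not attached to its boundary, until the equations of Definition 1.3 apply. Paths are composed from left to right.

### A.1. The braid of a path

The *gaps* of a word $u$ are the positions $0,\dots,|u|$ before, between and after its letters. In a diagram, the gaps of $u_i$ are said to be at *level* $i$. A layer $a\alpha b$ has an input interval $[|a|,|a|+|s\alpha|]$ and an output interval $[|a|,|a|+|t\alpha|]$ of gaps.

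Let $[p,p']$ be the output interval of $\ell_i$, and let $[q,q']$ be the input interval of $\ell_{i+1}$. Then $\sigma_i$ applies exactly when $p'\le q$, and $\sigma_i^{-1}$ applies exactly when $q'\le p$. Both may apply, and each has a unique result. A path is thus determined by its initial diagram and a braid word. In particular it has a *braid*, with one strand for each layer.

The following relations between paths respect endpoints, braids and values.

- **(R1)** Moves at positions $i$ and $j$ commute when $|i-j|\ge2$. For values, this is the interchange law in a hom 2-category.
- **(R2)** A *row* $a_0\alpha_1a_1\alpha_2a_2\alpha_3a_3$ gives six sequences of three layers, by performing its generators in any order. These form a hexagon $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$. For values, this is naturality of the interchanger with $\alpha_3$, applied to the interchanger of $\alpha_1$ and $\alpha_2$.

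If both $\sigma_i$ and $\sigma_{i+1}$ apply to a diagram, then (M) shows that the three layers concerned come from a row, read from left to right. If both inverses apply, they come from a row read from right to left.

**Lemma A.1.** *Two paths with the same initial diagram and the same braid have the same final diagram, and the same value in any Gray-category.*

*Proof.* A *reversing step* replaces a subword $\sigma_i^{-1}\sigma_j$ by

- the empty word, if $i=j$;
- $\sigma_j\sigma_i^{-1}$, if $|i-j|\ge2$;
- $\sigma_j\sigma_i\sigma_j^{-1}\sigma_i^{-1}$, if $|i-j|=1$.

We use two results of Dehornoy [Deh]. Every braid word reverses in finitely many steps to a word $PQ^{-1}$ with $P,Q$ positive. If two positive words $P,Q$ represent the same braid, then $P^{-1}Q$ reverses to the empty word.

When $\sigma_i^{-1}\sigma_j$ occurs in a path, both $\sigma_i$ and $\sigma_j$ apply to the intermediate diagram. By (R1) and (R2), a reversing step therefore gives another path with the same endpoints and value. The same holds for the mirror steps, obtained by inverting every letter.

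A path with trivial braid reverses to some $PQ^{-1}$, and the mirror steps reduce this to the empty word. So it is a loop whose value is an identity. The lemma follows. ∎

From now on we identify paths with the same initial diagram and braid. They form a groupoid.

### A.2. Plane diagrams

Draw a diagram from bottom to top in a rectangle, with a *vertex* for each layer and *strings* for the letters. A move is realized by an isotopy of the rectangle that fixes its frame. Vertices, strings and regions can therefore be followed along a path.

A loop permutes the vertices and strings. It preserves generators, ordered lists of inputs and outputs, and endpoints on the frame. We call it *pure* if it fixes every vertex, in which case it also fixes every string.

A diagram is *closed* if its bottom and top words are empty. A *scalar* is a generator, or a vertex, with empty source and target.

Consider the union of the drawing and the frame. An *island* is a connected component that does not contain the frame, and a *face* is a component of the complement in the rectangle. The *filling* $\widehat K$ of an island $K$ is the union of $K$ with the bounded components of $\mathbb R^2\setminus K$. The *depth* of $K$ is the number of other islands whose filling contains it.

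Each face is an open disc from which the fillings of finitely many islands have been removed. We call these the islands *of* that face. They all have the same depth.

The *gap graph* $\Phi(D)$ has the gaps of $D$ at all levels as its nodes. A layer $a\alpha b$ contributes one edge for each gap of $a$ and one for each gap of $b$, joining the corresponding gaps below and above it. Layer by layer, one sees that $\Phi(D)$ is a deformation retract of the union of the faces.

We use two operations on diagrams and paths.

*Substitution.* Replace letters by words and generators by diagrams, compatibly with boundaries. A move becomes the path that slides one block of layers past another, and its braid is cabled accordingly. This is compatible with values, because interchangers respect composition.

*Erasure.* The *shape* of a diagram records only the lengths of its words and its input and output intervals. Shapes are themselves diagrams, over a computad with one letter. Whether a braid word applies depends only on the shape. A diagram is determined by its shape, its bottom word and its sequence of generators.

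In a shape we may erase any strings, and then any vertices that have no strings left. A path induces a path of erased shapes, whose braid is obtained by deleting the strands of the erased vertices.

### A.3. Leaves and islands

A *leaf* is a vertex $v$ with exactly one string $e$, which joins it to another vertex $w$. By vertical symmetry we only discuss the case where $v$ lies below $w$.

If the vertex $x$ immediately above $v$ is not $w$, then $e$ passes either to the left or to the right of $x$. So exactly one move exchanges $v$ and $x$. Iterating gives a path $c_D$ that raises $v$ until it lies immediately below $w$. No move exchanges $v$ and $w$.

**Lemma A.2.** *A pure loop is trivial if its braid becomes trivial upon deleting the strand of a leaf.*

*Proof.* For a move $\sigma\colon D\to D'$, we claim that the braid $c_D^{-1}\sigma c_{D'}$ is obtained from $\sigma$ by deleting the strand of $v$ and doubling that of $w$. There are four cases.

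1. The move involves $v$. Then $\sigma$ is the first step of $c_D$, or $\sigma^{-1}$ is the first step of $c_{D'}$. The composite is trivial.
2. The move exchanges two vertices below $v$, or two vertices above $w$. Then (R1) applies.
3. The move exchanges two vertices strictly between $v$ and $w$. Then $e$ is a letter of one of the words $a,b,c$ in (M). Replacing this letter by $v$ gives a row, and (R2) and (R1) apply.
4. The move exchanges $w$ with a vertex $x\ne v$. After inverting $\sigma$ if necessary and using (R1), we may assume that $v,x,w$ are consecutive in $D$. The composite moves $x$ past $v$ and then past $w$. Both crossings have the same sign, because $e$ is an input of $w$.

So for a pure loop $\gamma$ at $D$, the braid $c_D^{-1}\gamma c_D$ is obtained from $\gamma$ by deleting $v$ and doubling $w$. ∎

**Lemma A.3.**

1. *Let $v_0$ be a vertex of an island $K$. A pure loop is trivial if it becomes trivial upon deleting the strands of all the other vertices of $K$.*
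2. *If a diagram consists of a single island, or has no islands, then all its loops are trivial.*
3. *A loop fixes the vertices connected to the frame, and the vertices of every island that it maps to itself.*

*Proof.* For (1), erase the strings of $K$ outside a spanning tree. This does not change the braid. Then erase leaves other than $v_0$ one at a time, applying Lemma A.2 at each stage.

For (2), consider first a single island. Some power of any loop is pure, hence trivial by (1). Braid groups are torsion free, so the loop is trivial.

If there are no islands, add a string on the left of the shape. Then add a first vertex that produces the whole bottom word and a last vertex that consumes the whole top word. The result is a single island, and the braid only acquires two unbraided strands.

For (3), a loop fixes the endpoints on the frame and preserves ordered incidences. So it fixes everything connected to the frame. For an island mapped to itself, erase everything else and use (2). ∎

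**Lemma A.4.** *Let $K$ be an island of $D$. There is a path from $D$ to a diagram in which the vertices of $\widehat K$ are consecutive and form a block $aZb$, with $Z$ closed.*

*Proof.* We first bundle the strings of $\widehat K$ so that it becomes a tree. Call a gap *inner* if it lies in $\widehat K$. Cut every level at its non-inner gaps, and call the resulting words *cables*.

In each layer $a\alpha b$, write $a=a_1a_2$ by cutting at the last non-inner gap of $a$. Write $b=b_1b_2$ by cutting at the first non-inner gap of $b$. Regard the cables as letters, and regard $a_2\alpha b_1$ as a generator between words of cables. This defines a diagram $D^c$ over a new computad, from which $D$ is recovered by substitution.

Nothing changes outside $\widehat K$. The vertices of $\widehat K$ thus form a union $K^c$ of islands of $D^c$. We claim that $K^c$ is a tree.

Two vertices joined by a string of $D$ are connected in $D^c$, by following the cables that contain the string. For a vertex of $\widehat K\setminus K$, the word $a_2$ is nonempty. Its first letter separates a non-inner gap from an inner one, so it is a string of $K$. It follows that $K^c$ is connected.

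Now erase everything outside $\widehat K$. The gap graph of $K^c$ is then the subgraph of non-inner gaps. This subgraph is connected, since it is a retract of the outer face. So $K^c$ does not separate the plane and has no cycles.

If $K^c$ has more than one vertex, move a leaf next to its neighbor and regard the two layers as a single new generator. The result is a tree with fewer vertices. Continue until one scalar remains, and substitute back. ∎

### A.4. Scalars

Let $z$ be a scalar and $E$ a diagram. Write $E_g$ for the result of inserting $z$ at a gap $g$ lying over the appropriate object. The moves of $E_g$ that involve $z$ correspond exactly to the edges of $\Phi(E)$ at $g$. We call a path made of such moves a *walk*.

**Lemma A.5.** *Let $\gamma$ and $\gamma'$ start at $E_g$ and give the same sequence of moves when $z$ is erased. Then $\gamma^{-1}\gamma'$ is equal to a walk.*

*Proof.* Let $\sigma\colon E\to E'$ be a move at position $i$. It has a lift $\sigma_h\colon E_h\to E'_h$ for each admissible gap $h$ at a level other than $i$. Every path is a composite of such lifts and of walks.

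By induction on the length of the erased path, it suffices to prove the following. If $\delta$ is a walk in $\Phi(E)$ between gaps $h,k$ at levels other than $i$, then
$$\delta\,\sigma_k=\sigma_h\,\delta'$$
for some walk $\delta'$ in $\Phi(E')$. By left-right symmetry we may take $\sigma$ as in (M). The walks with this property are closed under composition and inversion.

Edges that avoid level $i$ have the property by (R1). Inserting $z$ into a gap of one of the words $a,b,c$ of (M) gives a row, and hence a *straight* walk from level $i-1$ to level $i+1$. Straight walks have the property by (R2).

It remains to treat a walk of length two through a gap $t$ at level $i$. With $p\le p'\le q\le q'$ as in Section A.1, the possible edges at $t$ are as follows.

| Edge | Exists exactly when |
|---|---|
| downwards, left of $\alpha$ | $t\le p$ |
| upwards, left of $\beta$ | $t\le q$ |
| downwards, right of $\alpha$ | $t\ge p'$ |
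| upwards, right of $\beta$ | $t\ge q'$ |

The edges that exist are consecutive in this list. Any two adjacent ones form a straight walk, through a gap of $a$, $b$ or $c$ respectively. Up to backtracking, every walk of length two through $t$ is therefore a composite of straight walks and their inverses. ∎

### A.5. Proof of the coherence theorem

We can now prove the theorem.

*Proof of Theorem 3.3.* Conjugating a loop by a path does not affect whether its value is an identity. We do so freely.

**Step 1: pure loops.** We use induction on the number of vertices, for all computads and interpretations at once. Let $\gamma$ be a pure loop at $D$. If there are no islands, Lemma A.3(2) applies. Otherwise choose a face $F$ that has an island of maximal depth. No island of $F$ encloses another island.

*Suppose that some island $K$ of $F$ has at least two vertices.* By Lemma A.4 we may assume that $D=\varphi(D')$, where $\varphi$ substitutes a closed diagram with the vertices of $K$ for a new scalar.

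Erase the strings of $K$ and all but one of its vertices. The resulting shape is that of $D'$, so $\gamma$ induces a pure loop $\gamma'$ at $D'$. The same erasure turns $\varphi(\gamma')$ into $\gamma'$. By Lemma A.3(1), we get $\gamma=\varphi(\gamma')$. Its value is an identity by induction.

*Suppose that all islands of $F$ are scalars.* Choose one of them, $z$, and let $E$ be the diagram without it. Let $g$ be a gap of lowest level in the face $F\cup\{z\}$ of $E$. No edge of $\Phi(E)$ leads downwards from $g$. So either $g$ is at level 0, or it lies strictly inside the output interval of the vertex $w$ immediately below it. After a walk we may assume that $D=E_g$.

Erasing $z$ from $\gamma$ gives a pure loop at $E$, which we lift to a loop $\widetilde\gamma$ at $D$. In the first case, we leave $z$ at the bottom. In the second, we move $w$ and $z$ together as one new generator. In both cases the value of $\widetilde\gamma$ is an identity by induction.

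By Lemma A.5, the loop $\widetilde\gamma^{-1}\gamma$ is a closed walk in $F\cup\{z\}$. This face is a disc punctured at finitely many scalars $y$. Its fundamental group is generated by conjugates of the two-edge cycles of $\Phi(E)$ around these scalars. The value of such a cycle is a whiskering of $(\chi_{y,z}\circ\chi_{z,y})^{\pm1}$, which is an identity by hypothesis. This finishes Step 1.

**Step 2: arbitrary loops.** We use induction on the number of vertices moved by $\gamma$, with Step 1 as the base case. Choose an island $K$ of minimal depth that contains a moved vertex. By Lemma A.3(3) such an island exists, and $K'=\gamma(K)$ differs from $K$.

Let $F$ be the face of which $K$ is an island. It is bounded on the outside by the component of the frame or by an island of smaller depth. All vertices and strings of that component are fixed, as are the two sides of each string. So $\gamma$ fixes $F$, and $K'$ is also an island of $F$.

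Apply Lemma A.4 to $K$ and then to $K'$, regarding the resulting blocks as scalars. They lie in the same face, so a walk brings one immediately above the other. We may thus assume that $D$ contains a block $a(Z;Z')b$, where $Z$ and $Z'$ are closed and consist of the vertices of $\widehat K$ and $\widehat{K'}$.

Follow $\widehat K$ along $\gamma$ and erase everything else. This gives a path $\rho\colon Z\to Z'$ that induces the same bijection of vertices as $\gamma$. Let $\tau$ be the loop at $D$ given on the block by
$$Z;Z'\xrightarrow{\ Z;\rho^{-1}\ }Z;Z\xrightarrow{\ \text{exchange}\ }Z;Z\xrightarrow{\ Z;\rho\ }Z;Z'.$$
The middle path slides one copy of $Z$ past the other and has value $\chi_{Z,Z}=\mathrm{id}$. So the value of $\tau$ is an identity.

The loop $\tau$ agrees with $\gamma$ on the vertices of $\widehat K$, and fixes all vertices outside $\widehat K\cup\widehat{K'}$. Every vertex of $\widehat K\cup\widehat{K'}$ is moved by $\gamma$. Hence $\gamma\tau^{-1}$ fixes all vertices fixed by $\gamma$, as well as those of $\widehat K$. By induction its value is an identity, and so is the value of $\gamma$. ∎
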